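\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Uu}{\mathrm{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Prasad conjecture for $\SU_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

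\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. For every $n$ we compute the dimension of the space of $\SU_n(F)$-invariant linear forms on every generic representation of $\SL_n(E)$. This proves the criterion for distinction predicted by Prasad, and his multiplicity formula for square-integrable representations. That formula can fail for tempered representations of $\SL_4(E)$. The correct one counts lifted parameters together with an invariant Borel subgroup of the centralizer.
\end{abstract}
\maketitle

\subsection*{Keywords} special unitary periods, base change, the Prasad conjecture, $L$-packets
\subsection*{MSC} 11F70, 22E50
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$. Let $E$ be a quadratic field extension of $F$, with Galois group $\{1,\sigma\}$ and quadratic character $\eta$. For a connected reductive group $H$ over $F$, an irreducible smooth representation $\pi$ of $H(E)$ is called $H(F)$-distinguished when $\Hom_{H(F)}(\pi,\CC)\neq0$.

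For quasi-split $H$, Prasad \cite[Conjecture 2]{Pra} predicts such multiplicities in terms of base change from a second quasi-split group $H^{op}$. For generic representations, the case $H=\GL_n$ follows from work of Flicker, Matringe and Mok; see the survey \cite{An}. The case $H=\Uu_n$ is due to Feigon--Lapid--Offen \cite{FLO} and Beuzart-Plessis \cite{BP22}. The case $H=\SL_n$ was treated by Anandavardhanan--Prasad \cite{AP03,AP18}, with an extension to unitary representations in \cite{AM}. Lu studied $\Uu_2$, $\mathrm{SO}_4$ and $\mathrm{Sp}_4$ in \cite{Lu19}, and $\mathrm{GSp}_4$ and $\mathrm{PGSp}_4$ in \cite{Lu18}. The Steinberg representation of an arbitrary $H$ is treated in \cite{BP18}. This paper settles the case $H=\SU_n$, which to our knowledge was open for every $n\geq3$. We make no assumption on $p$ or on the ramification of $E/F$.

Let $X$ be the set of invertible Hermitian $n\times n$ matrices, on which $\GL_n(E)$ acts by $x\cdot g=\sigma(g)^t\,x\,g$. Write $\Uu(x)$ for the stabilizer of $x$, and put $\SU(x)=\Uu(x)\cap\SL_n(E)$. Let $w\in X$ be the antidiagonal matrix with entries $1$, and put
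\[d(x)=\det(x)/\det(w)\in F^\times,\qquad \theta(g)=w\,(\sigma(g)^t)^{-1}\,w.\]
From now on $H=\SU_n$, so that $H(E)=\SL_n(E)$ and $H(F)=\SU(w)$ is the fixed group of $\theta$. Here $H^{op}=\SL_n$, Prasad's character $\chi_H$ is trivial, and $H$ has no nontrivial pure inner form. Let $N_n\subset\GL_n$ be the upper triangular unipotent subgroup. Fix a nontrivial additive character $\psi$ of $F$ and set
\[\psi_0(u)=\psi\big(\mathrm{tr}_{E/F}(u_{1,2}+\dots+u_{n-1,n})\big),\qquad u\in N_n(E).\]
This character is trivial on $N_n(E)\cap H(F)$.

Write $WD_F$ and $WD_E$ for the Weil--Deligne groups. For a parameter $\phi$ with values in $\PGL_n(\CC)$, let $C(\phi)$ be its centralizer and let $S_\phi=C(\phi)/C^\circ(\phi)$. A generic irreducible representation $\pi$ of $\SL_n(E)$ has an enhanced parameter $(\phi_\pi,\lambda)$. Here $\lambda$ is a character of the abelian group $S_{\phi_\pi}$, normalized to be trivial when $\pi$ is $\psi_0$-generic (see \S\ref{ss:packets}). Let $F(\phi_\pi)$ be the set of \emph{lifts} of $\phi_\pi$, that is, of parameters $\phi:WD_F\to\PGL_n(\CC)$ with $\phi|_{WD_E}=\phi_\pi$, taken up to conjugacy. Prasad's conjectural identity reads
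\begin{equation}\label{eq:prasad}
\dim\Hom_{H(F)}(\pi,\CC)=\sum_{\phi\in F(\phi_\pi)}m(\lambda,\phi)\,\frac{\deg\Phi(\phi)}{d_0(\phi)}.
\end{equation}
In it, $m(\lambda,\phi)$ is $1$ if $\lambda$ is trivial on $C(\phi)$ and $0$ otherwise. The positive integers $\deg\Phi(\phi)$ and $d_0(\phi)$ are the degree at $\phi$ of the base change map $\Phi$ and the index of the image of $S_\phi$ in $S_{\phi_\pi}^{\Gal(E/F)}$.

We need a finer notion of lift. A \emph{refined lift} of $\phi_\pi$ is a pair $(\phi,B)$, where $\phi$ is a lift and $B$ is a Borel subgroup of $C^\circ(\phi_\pi)$ normalized by $\phi(WD_F)$. Let $C(\phi,B)$ be the normalizer of $B$ in $C(\phi)$.

\begin{thm}\label{thm:main}
Let $\pi$ be an irreducible generic representation of $\SL_n(E)$ with enhanced parameter $(\phi_\pi,\lambda)$.
\begin{enumerate}[(i)]
\item $\pi$ is $H(F)$-distinguished if and only if $m(\lambda,\phi)\neq0$ for some $\phi\in F(\phi_\pi)$. In that case $\pi^\vee$ and $\pi^\theta$ lie in the same $L$-packet.
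\item If $\phi_\pi$ has a lift, and $\pi$ is generic for a nondegenerate character of $N_n(E)$ that is trivial on $N_n(E)\cap H(F)$, then $\pi$ is $H(F)$-distinguished.
\item We have
\begin{equation}\label{eq:main}
\dim\Hom_{H(F)}(\pi,\CC)=\sum_{(\phi,B)\in F^+(\phi_\pi)}m(\lambda,\phi,B),
\end{equation}
where
\begin{itemize}
\item $F^+(\phi_\pi)$ is the finite set of $C(\phi_\pi)$-conjugacy classes of refined lifts;
\item $m(\lambda,\phi,B)$ is $1$ if $\lambda$ is trivial on $C(\phi,B)$, and $0$ otherwise.
\end{itemize}
\item If $C^\circ(\phi_\pi)$ is a torus, the multiplicity equals $\sum_{\phi\in F(\phi_\pi)}m(\lambda,\phi)$. In particular, \eqref{eq:prasad} holds for all square-integrable $\pi$.
\end{enumerate}
\end{thm}

The proof applies to every group $\SU(x)$. When $n$ is even and $\eta(d(x))=-1$, this group is not quasi-split and is not a pure inner form of $H$. For $z\in C(\phi)$, choose a representation $\rho:WD_F\to\GL_n(\CC)$ above $\phi$ and an element $g\in\GL_n(\CC)$ above $z$. The relation $g\rho g^{-1}=\rho\otimes\mu_z$ defines a character $\mu_z$ of $F^\times$.

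\begin{thm}\label{thm:inner}
Let $\pi$ be as above and let $x\in X$. Then $\dim\Hom_{\SU(x)}(\pi,\CC)$ is the number of $(\phi,B)\in F^+(\phi_\pi)$ such that
\[\lambda(z)=\mu_z(d(x))\quad\text{for all }z\in C(\phi,B).\]
\end{thm}

By Theorem \ref{thm:main}(i), the two sides of \eqref{eq:prasad} always vanish together. They need not be equal, and no change of the positive weights $\deg\Phi/d_0$ repairs this.

\begin{thm}\label{thm:counter}
Suppose that $4$ divides $n$ and that $\eta(-1)=1$. Then $\SL_n(E)$ has a tempered $L$-packet with two members, each of $H(F)$-multiplicity $4$, such that for any positive numbers $c(\phi)$ the sum $\sum_\phi c(\phi)m(\lambda,\phi)$ takes different values at the two members. In particular, \eqref{eq:prasad} is false for this packet.
\end{thm}

Our starting point is the restriction method of \cite{AP03,AP18}, as Lu \cite{Lu19} applies it to $\mathrm{SO}_4$ and $\mathrm{Sp}_4$. One passes to a larger group with the same derived group, and sorts both the invariant forms and the lifted parameters by character twists. In those papers a Whittaker model singles out the constituents that carry the invariant forms. This step fails for $\SU_n$ (Proposition \ref{prop:su3}). The space of $\Uu_n$-invariant forms on a representation of $\GL_n(E)$ can have dimension $2^{n-1}$, and it may be spread unevenly over the whole packet.

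We therefore determine this space as a module for the group of self-twists (Proposition \ref{prop:perm}). For tempered representations in general position, the functionals of \cite{FLO} form a basis which the twists permute. For the other generic representations we deform inside a family that keeps the self-twists. The dimension formula of \cite{BP22} then shows that the character of the module is constant in the family.

\begin{rem}
For $n=2$ we have $H\cong\SL_2$, and the multiplicities are those of \cite{AP03}; the inner form is treated in \cite{LuD}. For $\mathrm{PGSp}_4$, Lu \cite{Lu18} notes an exception to a version of the conjecture for individual pure inner forms, but the summed identity corresponding to \eqref{eq:prasad} holds there. Theorem \ref{thm:counter} concerns that identity itself.
\end{rem}

In \S\ref{s:U} we study twists of unitary periods. Theorems \ref{thm:main} and \ref{thm:inner} are proved in \S\ref{s:SU}. In \S\ref{s:ex} we work out a packet for $\SU_3$ and prove Theorem \ref{thm:counter}.

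\section{The Prasad conjecture for $\Uu_n$ with twists}\label{s:U}

In this section we refine the known multiplicity formula for $\Uu_n$ to an isomorphism of modules. Put $G=\GL_n(E)$.

Characters of $F^\times$ and $E^\times$ need not be unitary. We also view them as characters of Weil groups and, through the determinant, as functions on matrices. For a character $\mu$ of $F^\times$ we put $\mu_E=\mu\circ N_{E/F}$. By Hilbert 90, a character of $E^\times$ has this form if and only if it is Galois invariant, if and only if it is trivial on $E^1=\ker N_{E/F}$. We use the local Langlands correspondence for $\GL_m$ to identify essentially square-integrable representations with irreducible representations of the Weil--Deligne group.

Let $\Pi$ be an irreducible generic representation of $G$. Let $\cW(\Pi)$ be its $\psi_0$-Whittaker model, with right translation written $W\mapsto gW$. Define the finite groups
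\[Y_\Pi=\{\chi:E^\times\to\CC^\times\mid\Pi\otimes\chi\cong\Pi\},\qquad
\Gamma_\Pi=\{\mu:F^\times\to\CC^\times\mid\mu_E\in Y_\Pi\}.\]
Let $M(\Pi)$ be the space of families $\alpha=(\alpha_x)_{x\in X}$ of linear forms on $\cW(\Pi)$ such that $\alpha_x(gW)=\alpha_{x\cdot g}(W)$. The group $G$ has two orbits on $X$, separated by the sign $\eta(d(x))$. If $x_1$ and $x_2$ represent them, then
\[M(\Pi)\cong\Hom_{\Uu(x_1)}(\Pi,\CC)\oplus\Hom_{\Uu(x_2)}(\Pi,\CC).\]
For a character $\mu$ of $F^\times$, define $T_\mu:M(\Pi)\to M(\Pi\otimes\mu_E)$ by
\begin{equation}\label{eq:T}
(T_\mu\alpha)_x(W\mu_E)=\mu(d(x))\,\alpha_x(W).
\end{equation}
This is well defined because $d(x\cdot g)=d(x)N_{E/F}(\det g)$. We have $T_\mu T_{\mu'}=T_{\mu\mu'}$, so $\Gamma_\Pi$ acts on $M(\Pi)$.

Write the parameter of $\Pi$ as $\phi_\Pi=\bigoplus_\delta m_\delta\,\delta$, with the $\delta$ irreducible and distinct. Put
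\[I(\Pi)=\{(\delta,j):1\leq j\leq m_\delta\},\qquad
I^\sigma(\Pi)=\{(\delta,j)\in I(\Pi):\delta^\sigma\cong\delta\}.\]
Each Galois invariant $\delta$ has exactly two extensions to $WD_F$ up to isomorphism, and they differ by $\eta$. If $\Pi^\sigma\cong\Pi$, let $R(\Pi)$ be the set of functions $r$ on $I^\sigma(\Pi)$ such that $r(\delta,j)$ is an extension of $\delta$. It has $2^{|I^\sigma(\Pi)|}$ elements. If $\Pi^\sigma\not\cong\Pi$, put $R(\Pi)=\emptyset$. A character $\mu$ of $F^\times$ maps $R(\Pi)$ to $R(\Pi\otimes\mu_E)$ by
\[(\mu r)(\delta\otimes\mu_E,j)=r(\delta,j)\otimes\mu.\]
To $r\in R(\Pi)$ we attach the following extension of $\phi_\Pi$:
\begin{equation}\label{eq:rho}
\rho_r=\bigoplus_{(\delta,j)\in I^\sigma(\Pi)}r(\delta,j)\ \oplus\bigoplus_{\{\delta,\delta^\sigma\},\ \delta\not\cong\delta^\sigma}m_\delta\,\mathrm{Ind}_{WD_E}^{WD_F}\delta.
\end{equation}
Note that $\rho_{\mu r}\cong\rho_r\otimes\mu$.

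We first recall \cite[Theorem 0.2]{FLO} and \cite[Theorem 3]{BP22}.

\begin{thm}[Feigon--Lapid--Offen, Beuzart-Plessis]\label{thm:dim}
For every irreducible generic representation $\Pi$ of $G$ we have $\dim M(\Pi)=|R(\Pi)|$.
\end{thm}

We also need the functionals constructed in \cite{FLO}. Regard $\psi$ as the character $u\mapsto\psi(\sum u_{i,i+1})$ of $N_n(F)$. Functions $f\in C_c^\infty(X)$ and $f'\in C_c^\infty(\GL_n(F))$ are said to \emph{match} if
\[\int_{N_n(E)}f(a\cdot u)\psi_0(u)\,du=\gamma(a)\int_{N_n(F)^2}f'(u_1^t\,a\,u_2)\psi(u_1u_2)\,du_1du_2\]
for all diagonal $a\in\GL_n(F)$. Here $\gamma(a)=\pm1$ is the Jacquet--Ye transfer factor, whose value plays no role below.

Let $\tau$ be an irreducible tempered representation of $\GL_n$ over $F$ or $E$. Integration over the mirabolic subgroup modulo $N_n$ gives a nondegenerate invariant pairing between the Whittaker model of $\tau$ and that of $\tau^\vee$ for the inverse character \cite{Be}. So a smooth linear form $l$ on the first model is represented by a function $W'$ in the second, and we put $\ev(l)=W'(1)$. For tempered $\tau$ on $\GL_n(F)$, tempered $\Pi$ on $G$ and $\alpha\in M(\Pi)$, define
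\[I_\tau(f')=\ev\Big(W\mapsto\int_{\GL_n(F)}f'(g)W(wg)\,dg\Big),\qquad
J_\alpha(f)=\ev\Big(W\mapsto\int_Xf(x)\alpha_x(W)\,dx\Big),\]
using fixed invariant measures.

\begin{thm}[Jacquet, Feigon--Lapid--Offen]\label{thm:FLO}
\leavevmode
\begin{enumerate}[(i)]
\item Every $f$ matches some $f'$, and every $f'$ matches some $f$.
\item Let $\tau$ be an irreducible tempered representation of $\GL_n(F)$ with base change $\Pi$. There is a unique $\alpha^\tau\in M(\Pi)$ such that $J_{\alpha^\tau}(f)=I_\tau(f')$ whenever $f$ and $f'$ match.
\end{enumerate}
\end{thm}

Part (i) is the main result of \cite{Ja}. Part (ii) is \cite[Theorem 12.4]{FLO}; see also \cite[Theorem 3.4.1]{BP22}. The next lemma is a formal consequence and is essentially contained in \cite{FLO}. We include the proof in order to fix the normalization.

\begin{lem}\label{lem:twist}
Let $\Pi$ be tempered.
\begin{enumerate}[(i)]
\item The $\alpha^\tau$, for distinct tempered $\tau$ with base change $\Pi$, are linearly independent.
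\item For such $\tau$ and unitary $\mu$ we have $T_\mu\alpha^\tau=\alpha^{\tau\otimes\mu}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Theorem \ref{thm:FLO}, a linear relation among the $\alpha^\tau$ gives the same relation among the distributions $I_\tau$. Now $I_\tau(f')=\ev(l_w\circ\tau(f'))$, where $l_w(W)=W(w)$, and both $l_w$ and $\ev$ are nonzero. Fix one $\tau$ and a small compact open subgroup $J$. By Burnside's theorem, a bi-$J$-invariant $f'$ can be chosen to act as any prescribed operator on $\tau^J$ and as zero on the finitely many other representations. Hence the $I_\tau$ are linearly independent.

(ii) The maps $W\mapsto W\mu$ and $W'\mapsto W'\mu^{-1}$ preserve the pairing and the value at $1$. The same is true over $E$ with $\mu_E$. Therefore
\[I_{\tau\otimes\mu}(f')=\mu(\det w)\,I_\tau(f'\mu),\qquad J_{T_\mu\alpha}(f)=\mu(\det w)^{-1}J_\alpha(f\mu).\]
The two constants agree, since $\det w=\pm1$. If $f$ and $f'$ match, then so do $f\mu$ and $f'\mu$, since both orbital integrals are multiplied by $\mu(\det a)$. Thus $T_\mu\alpha^\tau$ has the property that characterizes $\alpha^{\tau\otimes\mu}$.
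\end{proof}

\begin{prop}\label{prop:perm}
For every irreducible generic representation $\Pi$ of $G$, the $\Gamma_\Pi$-module $M(\Pi)$ is isomorphic to the permutation module $\CC[R(\Pi)]$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:dim} we may assume that $\Pi^\sigma\cong\Pi$. Put $\Gamma=\Gamma_\Pi$ and $D=|R(\Pi)|$.

\emph{Step 1: the regular tempered case.} Suppose that $\Pi$ is tempered and that $m_\delta\leq1$ for all Galois invariant $\delta$. The parameters $\rho_r$, for $r\in R(\Pi)$, are then pairwise inequivalent. They define $D$ tempered representations $\tau_r$ of $\GL_n(F)$ with base change $\Pi$. By Lemma \ref{lem:twist} and Theorem \ref{thm:dim}, the $\alpha^{\tau_r}$ form a basis of $M(\Pi)$, and $T_\mu\alpha^{\tau_r}=\alpha^{\tau_{\mu r}}$ for $\mu\in\Gamma$. This proves the proposition in this case.

\emph{Step 2: a deformation.} Now let $\Pi$ be arbitrary. Order the set $I=I(\Pi)$, and write $\delta_i$ for the first entry of $i\in I$. By \cite[Theorem 9.7]{Ze}, $\Pi$ is the full induced representation $\times_{i\in I}\delta_i$. The group $\Lambda=\Gamma\times\Gal(E/F)$ acts on $I$ through the first entry. Let $\mathfrak a$ be the vector space of $\Lambda$-invariant functions $s:I\to\CC$, and put
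\[\Pi_s=\times_{i\in I}\ \delta_i|\cdot|_E^{s_i},\qquad\Omega=\{s\in\mathfrak a:\Pi_s\text{ is irreducible}\}.\]
Let $q$ be the order of the residue field of $E$. By the same theorem, $\Pi_s$ is reducible exactly when, for some pair $i,i'$, the number $q^{s_i-s_{i'}}$ lies in a certain finite set depending on the pair. So $\Omega$ is the complement of the zero set of an entire function. It contains $0$, hence it is nonempty, open and connected. For $s\in\Omega$, the representation $\Pi_s$ is generic and Galois invariant, and $\Gamma\subset\Gamma_{\Pi_s}$. It has as many Galois invariant factors as $\Pi$. Thus
\begin{equation}\label{eq:const}
\dim M(\Pi_s)=D\qquad(s\in\Omega).
\end{equation}

Let $e_i$ be the real number for which $\delta_i|\cdot|_E^{-e_i}$ is unitary. Then $e\in\mathfrak a$. Take $s^*=-e+\sqrt{-1}\,t$, where $t\in\mathfrak a$ is real and in general position. Then $\Pi_{s^*}$ is irreducible and tempered. Its factors are pairwise inequivalent. Indeed, two distinct indices in one $\Lambda$-orbit have different $\delta_i$ and the same $s_i^*$. For indices in different orbits, $t_i-t_{i'}$ is a nonzero linear form in $t$ which only has to avoid a discrete set.

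So Step 1 applies to $\Pi_{s^*}$. Twisting each $r(i)$ by $|\cdot|_F^{s_i^*}$ gives a $\Gamma$-equivariant bijection $R(\Pi)\to R(\Pi_{s^*})$. It is therefore enough to show that, for each $\mu\in\Gamma$, the trace of $T_\mu$ on $M(\Pi_s)$ is constant on $\Omega$. By \eqref{eq:const}, this trace is a sum of $D$ roots of unity of order dividing $|\Gamma|$, so it takes finitely many values. It remains to prove that it is continuous.

\emph{Step 3: continuity.} Realize all the $\Pi_s$ on one space $V$ by restricting functions to $\GL_n(\mathfrak o_E)$. They are specializations of a smooth representation of $G$ on $\cV=V\otimes\cO$, where $\cO=\CC[q^{\pm s_i}:i\in I]$.

We claim that the module of coinvariants $\cV_{\Uu(x)}$ is finitely generated over $\cO$. Since $\cV$ lies in one Bernstein component, it is generated by $\cV^J$ for some compact open $J\subset\GL_n(\mathfrak o_E)$. Let $\mathcal H$ be the Hecke algebra of $(G,J)$. The map
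\[C_c^\infty(\Uu(x)\backslash G/J)\otimes_{\mathcal H}\cV^J\longrightarrow\cV_{\Uu(x)},\qquad f\otimes v\longmapsto\int_{\Uu(x)\backslash G}f(g)\,[gv]\,dg\]
is then surjective. For a symmetric pair, the first tensor factor is a finitely generated $\mathcal H$-module, by \cite[Theorem A]{AAG} and the comments following it. The second factor is free of finite rank over $\cO$. This proves the claim.

Put $Q=\cV_{\Uu(x_1)}\oplus\cV_{\Uu(x_2)}$. Its fibre $Q_s$ at $s\in\Omega$ is dual to $M(\Pi_s)$. Fix $s^0\in\Omega$, and choose $v_1,\dots,v_D\in V\oplus V$ that map to a basis of $Q_{s^0}$. By Nakayama's lemma, they generate $Q$ after inverting an element of $\cO$ that does not vanish at $s^0$. By \eqref{eq:const}, they form a basis of $Q_s$ for all $s\in\Omega$ near $s^0$. It follows that the coordinates in this basis of any fixed vector of $V\oplus V$ are continuous near $s^0$.

The Jacquet integral gives isomorphisms $W_s:V\to\cW(\Pi_s)$ for $s\in\Omega$, such that $W_s(v)(g)$ is holomorphic in $s$ for fixed $v$ and $g$ \cite[\S3]{Sh}. Define $a_s:V\to V$ by $W_s(a_sv)=W_s(v)\mu_E^{-1}$. By \eqref{eq:T}, $T_\mu$ is the transpose of the operator on $Q_s$ induced by
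\[\mu(d(x_1))\,a_s\oplus\mu(d(x_2))\,a_s.\]
Shrink $J$ so that it fixes $v_1,\dots,v_D$ and $\mu_E$ is trivial on it. Then $a_s$ preserves the finite-dimensional space $V^J$. Choose $g_1,\dots,g_m\in G$ such that
\[V^J\to\CC^m,\qquad v\mapsto\big(W_s(v)(g_1),\dots,W_s(v)(g_m)\big)\]
is bijective at $s^0$, and hence near $s^0$. This map carries $a_s$ to the constant diagonal matrix with entries $\mu_E(\det g_l)^{-1}$. So $a_s|_{V^J}$ is continuous near $s^0$. Hence so is the matrix of the induced operator on $Q_s$ in the basis $v_1,\dots,v_D$, and so is its trace.
\end{proof}

\section{The Prasad conjecture for $\SU_n$}\label{s:SU}

In this section we express both sides of \eqref{eq:main} through the sets $R(\Pi\otimes\nu)$.

\subsection{The $L$-packets of $\SL_n(E)$}\label{ss:packets}

We recall the description given in \cite{GK}. A generic irreducible representation $\pi$ of $\SL_n(E)$ occurs in an irreducible generic representation $\Pi$ of $G$, which is unique up to twist. The parameter $\phi_\pi$ is the projectivization of $\phi_\Pi$. Put $Y=Y_\Pi$ and $\Gamma=\Gamma_\Pi$; these groups do not change when $\Pi$ is twisted. The restriction of $\Pi$ to $\SL_n(E)$ is a sum of $|Y|$ inequivalent irreducible representations, which form the $L$-packet of $\pi$.

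If $g\in\GL_n(\CC)$ lies above an element of $C(\phi_\pi)$, then $g\phi_\Pi g^{-1}=\phi_\Pi\otimes\chi$ for some $\chi\in Y$. The centralizer of $\phi_\Pi$ is connected, so $g\mapsto\chi$ identifies $S_{\phi_\pi}$ with $Y$. For a lift $\phi$, the image of $z\in C(\phi)$ in $Y$ is $(\mu_z)_E$.

The group $Y$ acts on $\cW(\Pi)$ by $A_\chi W=W\chi$, and this action commutes with $\SL_n(E)$. For a character $\lambda$ of $Y$, put
\[\pi_\lambda=\{W\in\cW(\Pi):A_\chi W=\lambda(\chi)W\text{ for all }\chi\in Y\}.\]
The group $G$ permutes these $|Y|$ spaces transitively, so they are the members of the packet. The form $W\mapsto W(1)$ is nonzero only on $\pi_{\mathbf 1}$, which is therefore the $\psi_0$-generic member. The enhanced parameter of $\pi_\lambda$ is $(\phi_\pi,\lambda)$. The opposite convention replaces $\lambda$ by $\lambda^{-1}$, which does not affect Theorems \ref{thm:main} and \ref{thm:counter}.

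Let $\cR$ be the disjoint union of the sets $R(\Pi')$, where $\Pi'$ runs over the isomorphism classes of twists of $\Pi$. The group of all characters of $F^\times$ acts on $\cR$. Write $\overline{\cR}$ for the set of orbits and $\Gamma_r\subset\Gamma$ for the stabilizer of $r$. Let $\mathcal N$ be a set of representatives for the characters of $E^\times$ modulo the subgroup generated by $Y$ and all the $\mu_E$. Then
\begin{equation}\label{eq:orbits}
\overline{\cR}=\bigsqcup_{\nu\in\mathcal N}R(\Pi\otimes\nu)/\Gamma.
\end{equation}
This set is finite. Indeed, the Galois invariance of $\Pi\otimes\nu$ determines $\nu^\sigma\nu^{-1}$ up to $Y$, and $\nu^\sigma\nu^{-1}$ determines $\nu$ up to some $\mu_E$.

\subsection{The automorphic side}

\begin{prop}\label{prop:aut}
For every $x\in X$,
\[\dim\Hom_{\SU(x)}(\pi_\lambda,\CC)=\big|\{[r]\in\overline{\cR}:\lambda(\mu_E)=\mu(d(x))\text{ for all }\mu\in\Gamma_r\}\big|.\]
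\end{prop}

\begin{proof}
Put $L=\Hom_{\SU(x)}(\cW(\Pi),\CC)$. The group $Y$ acts on $L$ by $l\mapsto l\circ A_\chi$, and $\Hom_{\SU(x)}(\pi_\lambda,\CC)$ is the $\lambda$-eigenspace.

The group $\Uu(x)$ acts on $L$ through $\det:\Uu(x)/\SU(x)\cong E^1$. The subgroup $(E^1)^n$ has finite index and comes from the centre, so it acts by a character. Hence $L=\bigoplus_\kappa L_\kappa$, where $\kappa$ runs over the characters of $E^1$ and
\[L_\kappa=\{l\in L:l(hW)=\kappa(\det h)^{-1}l(W)\text{ for all }h\in\Uu(x)\}.\]
If $\nu$ is a character of $E^\times$ extending $\kappa$, the formula $l(W)=\beta(W\nu)$ identifies $L_\kappa$ with $\Hom_{\Uu(x)}(\cW(\Pi\otimes\nu),\CC)$.

An element $\chi\in Y$ carries $L_\kappa$ to $L_{\kappa\cdot\chi|_{E^1}}$. So the stabilizer in $Y$ of each index $\kappa$ is $\{\mu_E:\mu\in\Gamma\}$, and the $\nu|_{E^1}$ with $\nu\in\mathcal N$ represent the orbits. By Frobenius reciprocity,
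\[\dim\Hom_{\SU(x)}(\pi_\lambda,\CC)=\sum_{\nu\in\mathcal N}\dim L(\nu,\lambda),\]
where $L(\nu,\lambda)$ is the space of $\beta\in\Hom_{\Uu(x)}(\cW(\Pi\otimes\nu),\CC)$ with $\beta\circ A_{\mu_E}=\lambda(\mu_E)\beta$ for all $\mu\in\Gamma$.

Define a character of $\Gamma$ by $\xi(\mu)=\mu(d(x))\lambda(\mu_E)^{-1}$. We claim that $\alpha\mapsto\alpha_x$ identifies the $\xi$-eigenspace of $M(\Pi\otimes\nu)$ with $L(\nu,\lambda)$. The operator $T_\eta$ multiplies $\alpha_y$ by $\eta(d(y))$. So $T_\eta\alpha=\xi(\eta)\alpha$ means that $\alpha$ vanishes off the orbit of $x$. Such families form a $\Gamma$-stable subspace, which $\alpha\mapsto\alpha_x$ maps isomorphically onto the space of $\Uu(x)$-invariant forms. By \eqref{eq:T},
\[(T_\mu\alpha)_x\circ A_{\mu_E}=\mu(d(x))\,\alpha_x.\]
So on this subspace, $T_\mu\alpha=\xi(\mu)\alpha$ is equivalent to $\alpha_x\circ A_{\mu_E}=\lambda(\mu_E)\alpha_x$. This proves the claim.

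By Proposition \ref{prop:perm}, $\dim L(\nu,\lambda)$ is the multiplicity of $\xi$ in $\CC[R(\Pi\otimes\nu)]$. This is the number of $\Gamma$-orbits $[r]$ for which $\xi$ is trivial on $\Gamma_r$. Now sum over $\nu$ and use \eqref{eq:orbits}.
\end{proof}

\subsection{The Galois side}

\begin{lem}\label{lem:galois}
There is a bijection $F^+(\phi_\pi)\to\overline{\cR}$ with the following properties. If $(\phi,B)$ corresponds to $[r]$, then $\phi$ is conjugate to the projectivization of $\rho_r$, and
\[\{\mu_z:z\in C(\phi,B)\}=\Gamma_r.\]
Moreover, every lift $\phi$ is part of a refined lift.
\end{lem}

\begin{proof}
Fix $\ell\in W_F\setminus W_E$. Let $\rho:WD_F\to\GL_n(\CC)$ be a parameter whose restriction to $WD_E$ is isomorphic to $\phi_{\Pi'}$ for a twist $\Pi'$ of $\Pi$. Write $\CC^n=\bigoplus_\delta V_\delta$ for the isotypic decomposition under $WD_E$. The centralizer of $\rho(WD_E)$ is $\prod_\delta\GL_{m_\delta}(\CC)$. Its Borel subgroups correspond bijectively to the systems $\mathcal F$ consisting of one $WD_E$-composition series of each $V_\delta$. The element $\rho(\ell)$ maps $V_\delta$ to $V_{\delta^\sigma}$. The Borel subgroup is normalized by $\rho(WD_F)$ exactly when $\rho(\ell)$ carries the series of $V_\delta$ to that of $V_{\delta^\sigma}$ for all $\delta$. In this case we call $\mathcal F$ stable.

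We classify the pairs $(\rho,\mathcal F)$ with $\mathcal F$ stable. There are two kinds of components.
\begin{itemize}
\item If $\delta^\sigma\not\cong\delta$, then $V_\delta\oplus V_{\delta^\sigma}$ is induced from $V_\delta$. The series of $V_\delta$ is arbitrary and determines that of $V_{\delta^\sigma}$. Up to isomorphism there is exactly one possibility.
\item If $\delta^\sigma\cong\delta$, then $V_\delta$ is a direct sum of extensions of $\delta$, and a stable series is the same as a $WD_F$-composition series. Let $r(\delta,j)$ be its $j$-th quotient. By semisimplicity these quotients determine the filtered representation up to isomorphism, and every sequence of extensions occurs.
\end{itemize}
Thus each $\rho$ admits a stable $\mathcal F$, and $(\rho,\mathcal F)\mapsto r$ is a bijection from the isomorphism classes of such pairs onto $\cR$. We have $\rho\cong\rho_r$, and $(\rho\otimes\mu,\mathcal F)$ corresponds to $\mu r$.

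By Tate's theorem, every parameter $WD_F\to\PGL_n(\CC)$ comes from a parameter with values in $\GL_n(\CC)$, which is unique up to twist (see \cite{La}). Also, $C^\circ(\phi_\pi)$ is the centralizer of $\phi_\Pi$ modulo scalars. Hence $F^+(\phi_\pi)$ is the set of pairs $(\rho,\mathcal F)$ up to isomorphism and twist, which is $\overline{\cR}$.

Finally, $\mu=\mu_z$ for some $z\in C(\phi,B)$ if and only if some $g\in\GL_n(\CC)$ preserves the system $\mathcal F$ and satisfies $g\rho g^{-1}=\rho\otimes\mu$. This says that $(\rho,\mathcal F)\cong(\rho\otimes\mu,\mathcal F)$, that is, $\mu r=r$.
\end{proof}

The next lemma will show that ordinary lifts suffice to detect distinction.

\begin{lem}\label{lem:small}
For every $r\in R(\Pi')$ there is $r'\in R(\Pi')$ such that every character $\mu$ with $\rho_{r'}\otimes\mu\cong\rho_{r'}$ lies in $\Gamma_r$.
\end{lem}

\begin{proof}
The group $\Gamma$ permutes the Galois invariant constituents $\delta$ of $\phi_{\Pi'}$ and preserves their multiplicities. We define $r'$ separately on each orbit $O$.
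\begin{itemize}
\item If the multiplicity is $1$, put $r'=r$ on $O$.
\item If it is at least $2$, choose $\delta_0\in O$. Put $r'(\delta_0,j)=r(\delta_0,1)$ for all $j$. For every other $\delta\in O$, let $r'(\delta,\cdot)$ take both possible values.
\end{itemize}
Suppose that $\rho_{r'}\otimes\mu\cong\rho_{r'}$. Restricting to $WD_E$ shows that $\mu\in\Gamma$. On an orbit of the first kind, $r(\delta,1)$ is the only extension of $\delta$ that occurs in $\rho_{r'}$, so $\mu r=r$ there.

On an orbit of the second kind, $\delta_0$ is the only member for which just one of the two extensions occurs in $\rho_{r'}$. So $\mu$ fixes that extension. The extensions of the members of $O$ form a single orbit of the abelian group $\Gamma$, because $\eta\in\Gamma$. Hence $\mu$ fixes all of them, and $\mu r=r$ on $O$ as well.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
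Since $\lambda(z)=\lambda((\mu_z)_E)$, the theorem follows from Proposition \ref{prop:aut} and Lemma \ref{lem:galois}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (iii) is Theorem \ref{thm:inner} for $x=w$. We deduce the other parts from it.

(i) Suppose that $m(\lambda,\phi)=1$. By Lemma \ref{lem:galois} there is a refined lift $(\phi,B)$. Since $C(\phi,B)\subset C(\phi)$, it contributes to \eqref{eq:main}, and $\pi$ is distinguished.

Conversely, suppose that $\pi$ is distinguished. By Proposition \ref{prop:aut} there is $r\in\cR$ with $\lambda(\mu_E)=1$ for all $\mu\in\Gamma_r$. Take $r'$ as in Lemma \ref{lem:small}, and let $\phi$ be the lift defined by $\rho_{r'}$. Then $\mu_z\in\Gamma_r$ for all $z\in C(\phi)$, so $m(\lambda,\phi)=1$.

In this case $\cR\neq\emptyset$, so we may choose $\Pi$ to be Galois invariant. The Gelfand--Kazhdan theorem gives $\Pi^\theta\cong(\Pi^\sigma)^\vee\cong\Pi^\vee$. Thus $\pi^\theta$ and $\pi^\vee$ both occur in $\Pi^\vee$.

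(ii) A nondegenerate character of $N_n(E)$ has the form $u\mapsto\psi(\mathrm{tr}_{E/F}\sum c_iu_{i,i+1})$ with $c_i\in E^\times$. It is trivial on $N_n(E)\cap H(F)$ exactly when $c_{n-i}=\sigma(c_i)$ for all $i$. It equals $\psi_0\circ\Ad(t)$, where $t$ is diagonal and $t_i/t_{i+1}=c_i$. The condition on the $c_i$ says that $\sigma(t_i)t_{n+1-i}$ is independent of $i$, that is,
\begin{equation}\label{eq:sim}
w\cdot t=bw\quad\text{for some }b\in F^\times.
\end{equation}
So $t$ normalizes $H(F)$. After conjugating $\pi$ by $t$, we may assume that $\pi$ is $\psi_0$-generic. Then $\lambda=\mathbf 1$, and (i) applies.

(iv) If $C^\circ(\phi_\pi)$ is a torus, it is its own unique Borel subgroup. Hence $F^+(\phi_\pi)=F(\phi_\pi)$ and $C(\phi,B)=C(\phi)$. If $\pi$ is square-integrable, then $C(\phi_\pi)$ is finite and every lift $\phi$ is discrete. In this case $\deg\Phi(\phi)=d_0(\phi)=1$ (see \cite[Remark 1.4]{Lu19}), so \eqref{eq:main} becomes \eqref{eq:prasad}.
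\end{proof}

\section{The Prasad conjecture for $\SU_3$ and $\SU_4$}\label{s:ex}

This section contains two explicit computations. In both, $\Pi$ is Galois invariant and no nontrivial element of $Y$ is trivial on $F^\times$. If $\Pi\otimes\nu$ is Galois invariant, then $\nu^\sigma\nu^{-1}$ lies in $Y$ and is trivial on $F^\times$, so $\nu$ is Galois invariant. Therefore \eqref{eq:orbits} reduces to
\begin{equation}\label{eq:one}
\overline{\cR}=R(\Pi)/\Gamma.
\end{equation}

The first computation shows that the converse of Theorem \ref{thm:main}(ii) is false. It also shows that the last assertion of Theorem \ref{thm:main}(i) cannot be improved to $\pi^\vee\cong\pi^\theta$. The analogues of both stronger statements do hold for generic representations distinguished by $\SL_n(F)$; see \cite{AP18} and \cite[\S4]{An}.

\begin{prop}\label{prop:su3}
Let $n=3$. Let $\mu$ be a character of $F^\times$ of order $3$, and put $\chi=\mu_E$ and $\Pi=\mathbf 1\times\chi\times\chi^2$. Then $Y=\langle\chi\rangle$ has order $3$, and
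\[\dim\Hom_{H(F)}(\pi_\lambda,\CC)=\begin{cases}2,&\text{if }\lambda=\mathbf 1;\\1,&\text{otherwise.}\end{cases}\]
If $\lambda\neq\mathbf 1$, then $\pi_\lambda$ is not generic for any nondegenerate character trivial on $N_3(E)\cap H(F)$, and $\pi_\lambda^\vee\not\cong\pi_\lambda^\theta$.
\end{prop}

\begin{proof}
The restriction $\chi|_{F^\times}=\mu^2$ has order $3$. So $Y=\langle\chi\rangle$, $\Gamma=\langle\mu,\eta\rangle$, and \eqref{eq:one} holds. Writing $r(\chi^i,1)=\mu^i\eta^{a_i}$ identifies $R(\Pi)$ with $(\mathbb Z/2)^3$. The character $\mu$ permutes the coordinates cyclically, and $\eta$ adds $(1,1,1)$. The two constant vectors form an orbit with stabilizer $\langle\mu\rangle$. The other six form an orbit with trivial stabilizer. Proposition \ref{prop:aut} now gives the multiplicities.

If $t$ satisfies \eqref{eq:sim}, then $\chi(\det t)=\mu(b^3)=1$, so $t$ preserves $\pi_{\mathbf 1}$. Hence $\pi_{\mathbf 1}$ is the unique generic member of the packet for each nondegenerate character trivial on $N_3(E)\cap H(F)$.

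The representation $\pi_{\mathbf 1}^\theta$ is $\psi_0^{-1}$-generic because $\psi_0\circ\theta=\psi_0^{-1}$. So is $\pi_{\mathbf 1}^\vee$, which is the complex conjugate of the unitary representation $\pi_{\mathbf 1}$. Both occur in $\Pi^\vee$, so they are isomorphic. Write $\pi_\lambda\cong\pi_{\mathbf 1}\circ\Ad(g)$ with $g\in G$. Then
\[\pi_\lambda^\vee\cong\pi_{\mathbf 1}^\vee\circ\Ad(g),\qquad\pi_\lambda^\theta\cong\pi_{\mathbf 1}^\vee\circ\Ad(\theta(g)).\]
These are isomorphic if and only if $\chi(\det g/\det\theta(g))=\chi(\det g)^2$ equals $1$. As $\chi$ has order $3$, this happens only for $\lambda=\mathbf 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Since $\eta(-1)=1$, there is a character $\mu$ of $F^\times$ with $\mu^2=\eta$. Put $\chi=\mu_E$. Then $\chi^2=\mathbf 1$ and $\chi|_{F^\times}=\eta$. Write $n=4m$, let $\St$ be the Steinberg representation of $\GL_m(E)$, and put
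\[\Pi=\St\times\St\times(\St\otimes\chi)\times(\St\otimes\chi).\]
This representation is irreducible, tempered and Galois invariant. We have $Y=\{\mathbf 1,\chi\}$, the group $\Gamma=\langle\mu\rangle$ is cyclic of order $4$, and \eqref{eq:one} holds. The packet is $\{\pi_{\mathbf 1},\pi_\epsilon\}$, where $\epsilon$ is the nontrivial character of $Y$.

On the automorphic side, $R(\Pi)$ has $16$ elements, and $\eta$ fixes none of them. Every nontrivial subgroup of $\Gamma$ contains $\eta$, so $\Gamma$ acts freely, with four orbits. By Proposition \ref{prop:aut},
\[\dim\Hom_{H(F)}(\pi_{\mathbf 1},\CC)=\dim\Hom_{H(F)}(\pi_\epsilon,\CC)=4.\]

On the Galois side, let $S_m$ be the parameter of the Steinberg representation of $\GL_m(F)$. Let $\phi_0$ be the lift defined by
\[\rho=S_m\otimes(\mathbf 1\oplus\mu\oplus\mu^2\oplus\mu^3).\]
Since $\rho\otimes\mu\cong\rho$, the group $C(\phi_0)$ maps onto $Y$, and $m(\epsilon,\phi_0)=0$. For every lift $\phi$ we have $m(\epsilon,\phi)\leq1=m(\mathbf 1,\phi)$. Therefore
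\[\sum_\phi c(\phi)m(\mathbf 1,\phi)-\sum_\phi c(\phi)m(\epsilon,\phi)\geq c(\phi_0)>0.\qedhere\]
\end{proof}

\begin{rem}
In this example $C(\phi_0)$ maps onto $S_{\phi_\pi}$, while $C(\phi_0,B)$ has trivial image for every invariant Borel subgroup $B$. So $\phi_0$ contributes to both members of the packet in \eqref{eq:main}, but only to the $\psi_0$-generic member in \eqref{eq:prasad}.
\end{rem}

\end{document}
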